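\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\sq}{$\square$}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}

\title{Brauer's splitting field theorem fails for semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We show that a semisimple Hopf algebra of exponent $n$ need
not be split, or even defined, over the field of $n$-th roots of unity. The
least conductor of a cyclotomic splitting field can be $n^2/16$, with $n$
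arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a semisimple Hopf algebra over $\BC$. The exponent $\exp(H)$ is the
least $n\ge 1$ such that $h_{(1)}h_{(2)}\cdots h_{(n)}=\varepsilon(h)1$ for all
$h\in H$, see \cite{EG1}. For a group algebra it is the exponent of the group.
Put $\zeta_n=e^{2\pi i/n}$. A classical theorem of Brauer says that every
representation of a finite group of exponent $n$ can be realized over
$\BQ(\zeta_n)$, see \cite{S}, 12.3. In this note we consider the corresponding
question for Hopf algebras: {\em can a semisimple Hopf algebra of exponent $n$,
together with its representations, be defined over $\BQ(\zeta_n)$?} There is
good evidence in favor of this. The Frobenius--Schur indicators of $H$ lie in
$\BQ(\zeta_n)$, see \cite{KSZ}, and so do the entries of the matrices $S$ and
$T$ of its Drinfeld double, see \cite{SZ, NS}.

The question is a sharp form, for Hopf algebras, of the question of Etingof,
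Nikshych and Ostrik \cite{ENO} whether every fusion category is defined over
some cyclotomic field. Morrison and Snyder \cite{MS} answered the latter in the
negative. Recently Gannon, Schopieray and Yadav \cite{GSY} found a
non-cyclotomic modular category, contrary to the expectation of \cite{DHW}.
These examples have irrational dimensions, so they do not come from Hopf
algebras. For Hopf algebras, Cuadra and Meir \cite{CM1, CM2} found obstructions
to the existence of forms over rings of integers, and Meir \cite{M} studied the
number field generated by the invariants of $H$. Galindo \cite{G} determined
the smallest fields over which the representation categories of certain
Frobenius groups have split forms. As far as we know, the validity of Brauer's
theorem for Hopf algebras has remained undecided.

We show that it fails in two ways.

1) For every odd square-free $m>1$ there is a semisimple Hopf algebra of
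exponent $4m$ which has a split form over $\BQ(\zeta_N)$ if and only if $m^2$
divides $N$ (Theorem 3.1 and Corollary 3.1). Thus no fixed multiple of the
exponent is enough.

2) There is a semisimple Hopf algebra of exponent $n$ which has no form at all
over $\BQ(\zeta_n)$ (Theorem 3.2 and Corollary 3.2).

Both statements hold for the fusion category $\Rep(H)$ as well, so twisting $H$
does not help. The first example is constructed by hand. The second uses
Vaughan-Lee's counterexample \cite{V1} to Schur's exponent conjecture. All our
examples split over larger cyclotomic fields.

Section 2 contains the definitions, the Hopf algebras we use, and two facts
about tensor equivalences. The theorems are proved in Section 3, and Section 4
spells out the case of exponent 12.

\section{Preliminaries}
All groups except free groups are finite, and all representations are finite
dimensional. Functors are $\BC$-linear unless they are called semilinear.
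Cocycles are normalized, and $\mu_m$ is the group of $m$-th roots of unity. For
$\tau\in Z^2(F,\BC^*)$ the twisted group algebra $\BC_\tau[F]$ has a basis
$v_x$, $x\in F$, with $v_xv_y=\tau(x,y)v_{xy}$. A cocycle and its inflations
are denoted by the same letter. If $F_0$ is a quotient of $F$, we regard
$\Rep(F_0)$ as a subcategory of $\Rep(F)$. The character group of an abelian
group $A$ is denoted by $\hat A$.

\subsection{Forms} Let $K\subset\BC$ be a subfield. A {\em $K$-form} of $H$ is
a Hopf algebra $H_K$ over $K$ with $\BC\otimes_KH_K\cong H$. It is {\em split}
if $H_K$ is a product of matrix algebras over $K$. A $K$-form of a fusion
category $\cC$ is a semisimple $K$-linear tensor category $\cC_K$ which becomes
tensor equivalent to $\cC$ after tensoring the spaces of morphisms with $\BC$
and adding direct summands. It is split if every object of $\cC$ is isomorphic
to one coming from $\cC_K$, see \cite{MS}. A (split) form of $H$ gives a
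(split) form of $\Rep(H)$.

Suppose that $\cC$ has a $K$-form and $\sigma\in\Aut(\BC/K)$. Applying
$\sigma\otimes\id$ to morphisms we get a $\sigma$-semilinear tensor
autoequivalence $\Phi_\sigma$ of $\cC$. If the form is split, then
$\Phi_\sigma(X)\cong X$ for all $X\in\cC$. Recall also that a number fixed by
all of $\Aut(\BC/K)$ lies in $K$.

\subsection{The Hopf algebras $H(F,\psi)$} Let $E=F\rtimes\langle s\rangle$,
where $s$ has order 2, and write $s(x)=sxs$ for $x\in F$. For
$\psi\in Z^2(F,\BC^*)$ put
$$\tau(x,y)=\psi(x,y)\,\psi(s(x),s(y))^{-1}.$$
Let $B=\Fun(F)\rtimes\langle s\rangle$ be the Hopf algebra generated by the
Hopf algebra of functions on $F$ and a grouplike element $s$, with $s^2=1$ and
$s\delta_xs=\delta_{s(x)}$. The element $\psi\in\Fun(F)\otimes\Fun(F)$ is a
Drinfeld twist for $B$. In the twisted Hopf algebra $B^\psi$ the coproduct of
$\Fun(F)$ is unchanged, and $\Delta(s)=\tau\cdot(s\otimes s)$. We define
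$$H(F,\psi)=(B^\psi)^*.$$
This is an abelian extension in the sense of G.~I.~Kac. Let $u_x,v_x$ be the
basis dual to $\delta_x,\delta_xs$. Then
$$H(F,\psi)=\BC[F]\oplus\BC_\tau[F]$$
as an algebra, where the summands are spanned by the $u_x$ and by the $v_x$.
In particular $H(F,\psi)$ is semisimple. The coproduct is
$$\Delta(u_x)=u_x\otimes u_x+v_x\otimes v_{s(x)},\qquad
\Delta(v_x)=u_x\otimes v_x+v_x\otimes u_{s(x)}.$$
So the category $\cC(F,\psi)=\Rep(H(F,\psi))$ is $\BZ/2\BZ$-graded. Its even
part is the tensor category $\Rep(F)$, and its odd part consists of the
$\BC_\tau[F]$-modules.

Let $\sigma\in\Aut(\BC)$. Applying $\sigma$ to the matrices by which $u_x$ and
$v_x$ act, we get a $\sigma$-semilinear tensor equivalence
$$\Psi_\sigma:\cC(F,\psi)\to\cC(F,\sigma\circ\psi).$$

{\bf Proposition 2.1.} The exponent of $H(F,\psi)$ equals the exponent of $E$.

{\bf Proof.} The exponent does not change under duality and under Drinfeld
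twists, see \cite{EG1}. So it is enough to compute $\exp(B)$. For $i=0,1$ the
map $h\mapsto h_{(1)}\cdots h_{(n)}$ sends $\delta_zs^i$ to
$\sum_x\delta_xs^{in}$, where the sum is over all $x\in F$ with
$(xs^i)^n=zs^{in}$. Hence this map equals $h\mapsto\varepsilon(h)1$ exactly
when $(xs^i)^n=1$ for all $x$ and $i$. \sq

\subsection{Tensor equivalences} The first step of the next proof, that
braidings on $\Rep(F)$ are supported on normal abelian subgroups, is known, see
\cite{D, EG2}. The second step is the standard de-equivariantization, see
\cite{DGNO}.

{\bf Proposition 2.2.} Let $F=A\rtimes F_1$, where $A$ is abelian, the orders
of $A$ and $F_1$ are coprime, and $F_1$ acts faithfully on $A$. Let $\alpha$ be
a tensor autoequivalence of $\Rep(F)$. Then there are $\varphi\in\Aut(F_1)$ and
$b\in\Aut(\hat A)$ such that

1) the restriction of $\alpha$ to $\Rep(F_1)$ is isomorphic to $\varphi^*$ as a
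tensor functor;

2) $byb^{-1}=\varphi(y)$ in $\Aut(\hat A)$ for all $y\in F_1$;

3) if $\alpha(X)\cong X$ for all $X$, then $b$ preserves every $F_1$-orbit in
$\hat A$.

{\bf Proof.} Every normal abelian subgroup of $F$ lies in $A$. Indeed, its
largest subgroup of order prime to $|A|$ is normal in $F$ and meets $A$
trivially. So this subgroup centralizes $A$, and hence is trivial.

Let $c$ be the usual symmetry of $\Rep(F)$, and let $c'$ be its pullback under
$\alpha$. The braiding $c'$ is given by an $R$-matrix
$R\in\BC[F]\otimes\BC[F]$. The images of the two maps $\Fun(F)\to\BC[F]$
defined by $R$ are commutative Hopf subalgebras, that is, group algebras of
abelian subgroups. These subgroups are normal, since $R$ commutes with all
$x\otimes x$. Thus $R\in\BC[A]\otimes\BC[A]$. As
$(\varepsilon\otimes\id)R=(\id\otimes\varepsilon)R=1$, we get
$c'_{X,Y}=c_{X,Y}$ whenever $X$ or $Y$ lies in $\Rep(F_1)$.

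In particular, $\alpha$ restricts to a fully faithful symmetric tensor functor
$\Rep(F_1)\to\Rep(F)$. By Tannaka duality \cite{DM} such a functor is
isomorphic to the pullback along a surjection $F\to F_1$. This surjection kills
$A$, since the orders are coprime. This proves 1).

Consider the algebra $\cO=\Fun(F_1)$ in $\Rep(F_1)$, with the action by left
translations. An $\cO$-module in $\Rep(F)$ is an $F$-equivariant vector bundle
on $F_1=F/A$. The simple ones are the line bundles $L_\chi$, $\chi\in\hat A$,
where $A$ acts on the fiber of $L_\chi$ at 1 by $\chi$. Let $r_y$ be the right
translation by $y\in F_1$. We have
$$L_\chi\otimes_\cO L_{\chi'}\cong L_{\chi\chi'},\qquad
r_y^*L_\chi\cong L_{y\chi},$$
and $L_\chi\cong\Ind_A^F\chi$ as a representation of $F$.

By 1) we have isomorphisms of algebras $\alpha(\cO)\cong\varphi^*\cO\cong\cO$.
The second one is $f\mapsto f\circ\varphi$, and it turns $r_{\varphi(y)}$ into
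$r_y$. So $\alpha$ induces an autoequivalence of the category of $\cO$-modules,
and $\alpha(r_{\varphi(y)}^*L)\cong r_y^*\alpha(L)$. This autoequivalence
preserves $\otimes_\cO$, because $\alpha$ respects the symmetry between $\cO$
and any object. Define $b$ by $\alpha(L_{b\chi})\cong L_\chi$. Then $b$ is a
group automorphism and $b(y\chi)=\varphi(y)b(\chi)$, which is 2). Under the
assumption of 3) we have $\Ind_A^F(b\chi)\cong\Ind_A^F\chi$, so $b\chi$ and
$\chi$ lie in the same orbit. \sq

Next we pass from the even part of $\cC(F,\psi)$ to the odd part. Let
$F\to F_0$, $x\mapsto\bar x$, be the quotient by an $s$-stable normal subgroup,
and let $\psi,\psi'\in Z^2(F_0,\BC^*)$. Let $\tau,\tau'$ be the corresponding
cocycles from 2.2.

{\bf Proposition 2.3.} Let $\alpha:\cC(F,\psi)\to\cC(F,\psi')$ be a tensor
equivalence preserving the grading. Assume that its restriction to $\Rep(F_0)$
is isomorphic as a tensor functor to $\varphi^*$, where $\varphi\in\Aut(F_0)$.
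Let $M_0,\dots,M_d$ be nonzero $\BC_\tau[F_0]$-modules. Then there is a
function $\lambda:F\to\BC^*$ such that for all $x,y\in F$ and all $i$
\begin{gather}
\tr_{\alpha(M_i)}(v_x)=\lambda(x)\tr_{M_i}(v_{\varphi(\bar x)}),\label{tr}\\
\tau'(\bar x,\bar y)\lambda(xy)=\lambda(x)\lambda(y)
\tau(\varphi(\bar x),\varphi(\bar y)).\label{coc}
\end{gather}

{\bf Proof.} For any module $M$ over a Hopf algebra, the algebra
$M\otimes M^*$ is $\End_\BC(M)$ with the adjoint action. In our case the
antipode preserves the two summands of $H(F,\psi)$, and the antipode axiom for
$u_x$ gives $v_xS(v_{s(x)})=v_1$. So for odd $M$ the algebra $\End_\BC(M)$ lies
in $\Rep(F)$, and $x\in F$ acts on it by conjugation with $v_x$.

Take $M=\bigoplus_iM_i$. Then $\End_\BC(M)\in\Rep(F_0)$, and we get
isomorphisms of algebras in $\Rep(F)$
$$\varphi^*\End_\BC(M)\cong\alpha(M\otimes M^*)\cong\End_\BC(\alpha(M)).$$
The projection onto $M_i$ is a morphism $\be\to M\otimes M^*$, so by naturality
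it goes to the projection onto $\alpha(M_i)$. By the Skolem--Noether theorem
the composite isomorphism is conjugation by a linear isomorphism
$T:M\to\alpha(M)$. Then $T(M_i)=\alpha(M_i)$, and $F$-equivariance means that
$$v_xT=\lambda(x)Tv_{\varphi(\bar x)}$$
for some scalars $\lambda(x)$. Both formulas follow. \sq

\section{Main results}
\subsection{Projective representations in prime exponent} Let $G$ be a group,
$\psi\in Z^2(G,\BC^*)$, and $g_1,\dots,g_d\in G$. For $\BC_\psi[G]$-modules
$V_0,\dots,V_d$ consider the number
\begin{equation}\label{I}
I=\frac{\tr_{V_1}(v_{g_1})\cdots\tr_{V_d}(v_{g_d})}
{\tr_{V_0}(v_{g_1}\cdots v_{g_d})},
\end{equation}
assuming that the denominator is nonzero. It does not change when the elements
$v_{g_i}$ are rescaled.

{\bf Proposition 3.1.} For every odd prime $p$ there are a group $G_p$ of
exponent $p$, a cocycle $\psi_p\in Z^2(G_p,\mu_p)$, and elements and modules as
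above, such that $I$ is a nonzero rational multiple of $\zeta_{p^2}^{-1}$.

{\bf Proof.} Put $d=2p-1$ and $\zeta=\zeta_p$. Let $\Gamma$ be the free group
on $x_1,\dots,x_d$. For $w\in\Gamma$ let $[w]=(w_1,\dots,w_d)\in\BF_p^d$ be the
vector of its exponent sums modulo $p$. Let $e_j$ be the $j$-th elementary
symmetric polynomial in $d$ variables. We will construct representations
$\rho_0,\dots,\rho_d$ of $\Gamma$, by monomial matrices with nonzero entries in
$\mu_{p^2}$, such that

a) $\rho_i(w)^p=\zeta^{e_p([w])}\id$ for all $w\in\Gamma$ and $0\le i\le d$;

b) $\tr\rho_i(x_i)$ is a positive integer for $1\le i\le d$;

c) $\rho_0(x_1\cdots x_d)=\zeta_{p^2}\id$.

Let $J\subset\{1,\dots,d\}$ be a subset with $p$ elements, and let $i\in J$.
Define a representation $\rho_{J,i}$ on the space of complex functions of
$z=(z_j)\in\BF_p^{J\setminus\{i\}}$ as follows. The generator $x_i$ acts as
multiplication by $\zeta^{-\prod_jz_j}$. For $j\in J\setminus\{i\}$ the
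generator $x_j$ acts by the shift $z_j\mapsto z_j+1$. The other generators act
trivially. Then $w\in\Gamma$ acts by
$$f(z)\mapsto\zeta^{h(z)}f(z+a),\qquad a=(w_j)_{j\in J\setminus\{i\}},$$
where $h$ is a polynomial of degree at most $p-1$ whose part of degree $p-1$ is
$-w_i\prod_jz_j$. The $p$-th power of this operator is multiplication by
$\zeta$ to the power $\sum_{c\in\BF_p}h(z+ca)$. The sum
$\sum_{c\in\BF_p}c^k$ is $0$ for $0\le k<p-1$ and is $-1$ for $k=p-1$.
Therefore
$$\rho_{J,i}(w)^p=\zeta^{\prod_{j\in J}w_j}\id.$$
Further, $\tr\rho_{J,i}(x_i)=\sum_z\zeta^{-\prod_jz_j}$. Summing over one
coordinate first, we see that this is $p$ times the number of points of
$\BF_p^{p-2}$ with a zero coordinate. It is a positive integer since $p\ge3$.

For $1\le i\le d$ put $\rho_i=\bigotimes_J\rho_{J,i(J)}$. Here $J$ runs over
all subsets with $p$ elements, $i(J)=i$ if $i\in J$, and $i(J)$ is any element
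of $J$ otherwise. Then a) and b) hold for these $\rho_i$.

The group $\Gamma$ is also free on $x_0=x_1\cdots x_d$ and $x_2,\dots,x_d$.
Define $\rho_0$ on the space of $\rho_1$ by $\rho_0(x_0)=\zeta_{p^2}\id$ and
$\rho_0(x_j)=\rho_1(x_j)$ for $j\ge2$. So c) holds. Write $w\in\Gamma$ in the
new generators. Let $c$ be the exponent sum of $x_0$, and let $w'$ be the word
obtained by deleting $x_0^{\pm 1}$. Then $\rho_0(w)=\zeta_{p^2}^c\rho_1(w')$,
so
$$\rho_0(w)^p=\zeta^{c+e_p([w'])}\id,\qquad [w]=[w']+(c,\dots,c).$$
For $y\in\BF_p^d$ and $c\in\BF_p$ we have
$$e_p(y+(c,\dots,c))=\sum_{j=0}^p\binom{2p-1-j}{p-j}c^{p-j}e_j(y)=e_p(y)+c.$$
Indeed, by Lucas' theorem the binomial coefficient is $1$ modulo $p$ for
$j=0,p$ and is divisible by $p$ otherwise. (The same congruences appear in a
standard proof of the Erd\H{o}s--Ginzburg--Ziv theorem.) This proves a) for
$\rho_0$.

Now let $\rho=\rho_0\oplus\dots\oplus\rho_d$. Let $\tilde G$ be the finite
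group generated by $\rho(\Gamma)$ and the scalar matrices $\mu_p$, and put
$G_p=\tilde G/\mu_p$. The scalar in a) does not depend on $i$, so $g^p=1$ for
all $g\in G_p$. The group $G_p$ is nontrivial by c). A section
$G_p\to\tilde G$ with $1\mapsto1$ defines a cocycle
$\psi_p\in Z^2(G_p,\mu_p)$, and makes the space $V_i$ of each $\rho_i$ a
$\BC_{\psi_p}[G_p]$-module. Let $g_i$ be the image of $\rho(x_i)$. Then
$v_{g_i}$ acts on $\bigoplus_jV_j$ as a scalar multiple of $\rho(x_i)$. Hence
$$I=\frac{\tr\rho_1(x_1)\cdots\tr\rho_d(x_d)}{\zeta_{p^2}\dim V_0},$$
and we are done by b). \sq

\subsection{Splitting fields} The main result of the paper is the following.

{\bf Theorem 3.1.} Let $m>1$ be odd and square-free. There is a semisimple Hopf
algebra $H$ of exponent $4m$ such that for every field $K$ with
$\BQ(\zeta_m)\subset K\subset\BC$ the following conditions are equivalent:

1) $H$ has a split $K$-form;

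2) the fusion category $\Rep(H)$ has a split $K$-form;

3) $\zeta_{m^2}\in K$.

{\bf Proof.} Put $G=\prod_{p|m}G_p$ and
$\psi=\prod_{p|m}\psi_p\in Z^2(G,\mu_m)$. Let $F_0=G\times G$, and let $s$
interchange the factors. Choose an integer $k>2\log_2|F_0|$ and put
$$A=\BF_2[F_0]^{\oplus k},\qquad F=A\rtimes F_0.$$
Here $F_0$ acts on $A$ by left multiplication. The automorphism $s$ of $F_0$
acts on $\BF_2[F_0]$, and hence on $F$. We pull $\psi$ back to $F_0$ along the
first projection, so that
\begin{equation}\label{tau}
\tau((g,h),(g',h'))=\psi(g,g')\psi(h,h')^{-1}.
\end{equation}
Let $H=H(F,\psi)$. The group $F$ has exponent $2m$. So the exponent of
$E=F\rtimes\langle s\rangle$ is $2m$ or $4m$. If $a\in A$ is not fixed by $s$,
then $as$ has order 4. By Proposition 2.1 we get $\exp(H)=4m$.

3) $\Rightarrow$ 1). The elements $u_x,v_x$ span a $K$-form
$K[F]\oplus K_\tau[F]$ of $H$. Both summands are quotients of the group algebra
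of the central extension of $F$ by $\mu_m$ defined by $\tau$. The exponent of
this extension divides $2m^2$, and $\BQ(\zeta_{2m^2})=\BQ(\zeta_{m^2})$. So the
form is split by Brauer's theorem.

1) $\Rightarrow$ 2) is clear.

2) $\Rightarrow$ 3). Let $\sigma\in\Aut(\BC/K)$. Since $\sigma\circ\psi=\psi$,
the functor $\alpha=\Psi_\sigma\Phi_\sigma^{-1}$ is a $\BC$-linear tensor
autoequivalence of $\cC(F,\psi)$. Since the form is split,
$\alpha(X)\cong\Psi_\sigma(X)$ for all $X$. In particular $\alpha$ preserves
the grading. The characters of $F$ take values in
$\BQ(\zeta_{2m})=\BQ(\zeta_m)$, so $\alpha(X)\cong X$ for all $X\in\Rep(F)$.

The group $F_0$ has odd order, so Proposition 2.2 applies to $F=A\rtimes F_0$.
We claim that the resulting automorphism $\varphi$ of $F_0$ is inner. As $b$
preserves the orbits, the $\BF_2$-space $\hat A$ is the union of the subspaces
$\ker(b-x)$, $x\in F_0$. One of them has at least $|A|/|F_0|$ elements. For
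this $x$ the operator $b'=x^{-1}b$ satisfies $\rk(b'-1)\le\log_2|F_0|$. For
$y\in F_0$ consider the commutator
$$y'=b'\cdot(yb'^{-1}y^{-1})=x^{-1}\varphi(y)xy^{-1}\in F_0.$$
The first expression shows that $\rk(y'-1)\le2\log_2|F_0|<k$. But $\hat A$ is a
sum of $k$ faithful $F_0$-modules, so $y'=1$. Thus $\varphi(y)=xyx^{-1}$, as
claimed.

It follows that the restriction of $\alpha$ to $\Rep(F_0)$ is isomorphic to the
identity as a tensor functor. So Proposition 2.3 applies with $\varphi=\id$ and
$\psi'=\psi$.

Let $p$ be a prime divisor of $m$, and take $g_i\in G_p\subset G$ and $V_i$
from Proposition 3.1. Write $F_0=G_p\times D$, where $G_p$ lies in the first
copy of $G$ and $D$ is the product of all the remaining factors. By
\eqref{tau} we have $\BC_\tau[F_0]=\BC_{\psi_p}[G_p]\otimes\BC_\tau[D]$. Fix a
nonzero $\BC_\tau[D]$-module $W$ and put $M_i=V_i\otimes W$. By \eqref{coc} the
function $\lambda$ attached to these modules is a homomorphism. Since
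$\alpha(M_i)\cong\Psi_\sigma(M_i)$, formula \eqref{tr} gives, after division by
$\dim W$,
$$\sigma(\tr_{V_i}(v_g))=\lambda(g)\tr_{V_i}(v_g),\qquad g\in G_p,\quad
0\le i\le d.$$
The product $v_{g_1}\cdots v_{g_d}$ differs from $v_{g_1\cdots g_d}$ by a
factor in $\mu_p$, which is fixed by $\sigma$. Hence the number \eqref{I}
satisfies
$$\sigma(I)=\frac{\lambda(g_1)\cdots\lambda(g_d)}{\lambda(g_1\cdots g_d)}\,I=I.$$
This holds for all $\sigma\in\Aut(\BC/K)$, so $I\in K$ and $\zeta_{p^2}\in K$.
As $p$ was any prime divisor of $m$, we get $\zeta_{m^2}\in K$. \sq

{\bf Corollary 3.1.} The Hopf algebra $H$ of Theorem 3.1 has a split form over
$\BQ(\zeta_N)$ if and only if $m^2$ divides $N$, and the same is true for
$\Rep(H)$. In particular, neither has a split form over
$\BQ(\zeta_{\exp(H)})$.

{\bf Proof.} A split form over $\BQ(\zeta_N)$ gives one over
$\BQ(\zeta_N,\zeta_m)$. So this field contains $\zeta_{m^2}$. Since $m$ is odd
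and square-free, $m^2$ divides $N$. The converse is part of Theorem 3.1. \sq

{\bf Remark.} The obstruction is invisible in the representation category of
the Drinfeld double, which explains why it does not show in the indicators or
the modular data. Indeed, $\Rep(H)$ is dual to $\Rep(B^\psi)\cong\Rep(B)$, and
$\Rep(B)$ is dual to the category of $E$-graded vector spaces. Dual categories
have equivalent Drinfeld centers, see \cite{O}, Corollary 2.1. So $\Rep(D(H))$
is equivalent to $\Rep(D(E))$. The latter has a split form over
$\BQ(\zeta_{4m})$, by Brauer's theorem for the centralizers in $E$.

\subsection{Fields of definition} The Hopf algebra of Theorem 3.1 has a
non-split form over $\BQ(\zeta_m)$. To exclude all forms we start from a
cohomology class of large order.

{\bf Theorem 3.2.} Let $G$ be a group, and suppose that $H^2(G,\BC^*)$ has an
element of order $t$. Then there are distinct primes $q,\ell$ not dividing
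$2|G|$ and a semisimple Hopf algebra $H$ of exponent $2q\ell\exp(G)$ with the
following property: if $H$ or $\Rep(H)$ has a $K$-form, split or not, then
$\zeta_t+\zeta_t^{-1}\in K$.

{\bf Proof.} Represent the given class by $\psi\in Z^2(G,\mu_t)$. As before let
$F_0=G\times G$, let $s$ interchange the factors, and pull $\psi$ back along
the first projection, so that \eqref{tau} holds. The group
$E_0=F_0\rtimes\langle s\rangle$ has exponent $2\exp(G)$. We enlarge it twice
in order to remove unwanted automorphisms.

Choose a prime $q>|E_0|$ and put
$$A_1=\BF_q[E_0],\qquad F_1=A_1\rtimes F_0,\qquad E_1=A_1\rtimes E_0.$$
Choose a prime $\ell\equiv1\pmod{|E_1|}$. The Brauer characters of the simple
$\BF_\ell[F_1]$-modules are then exactly the irreducible complex characters of
$F_1$. Let $X_1,X_2,\dots$ represent the orbits of $s$ on the set of these
modules, and put
$$A_2=\bigoplus_i(\Ind_{F_1}^{E_1}X_i)^{\oplus3^i},\qquad
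F=A_2\rtimes F_1,\qquad E=A_2\rtimes E_1=F\rtimes\langle s\rangle.$$
A simple module in the orbit of $X_i$ occurs in $A_2$ with multiplicity $3^i$
or $2\cdot3^i$. So $F_1$ acts faithfully on $A_2$, and modules from different
orbits have different multiplicities. Let $H=H(F,\psi)$. By Proposition 2.1 its
exponent is $2q\ell\exp(G)$.

Suppose that $\cC(F,\psi)$ has a $K$-form. Let $\sigma\in\Aut(\BC/K)$ and
$\sigma(\zeta_t)=\zeta_t^j$. We have to show that $j\equiv\pm1\pmod t$.
Consider the $\BC$-linear tensor equivalence
$$\alpha=\Psi_\sigma\Phi_\sigma^{-1}:\cC(F,\psi)\to\cC(F,\psi^j).$$
Every $\BZ/2\BZ$-grading of $\Rep(F)$ is given by a central element of $F$ with
square 1. The center of $F$ lies in $A_2$, which has odd order, so every such
grading is trivial. Hence $\alpha$ and $\alpha^{-1}$ map $\Rep(F)$ into
$\Rep(F)$. Thus $\alpha$ preserves the grading.

Apply Proposition 2.2 to $F=A_2\rtimes F_1$. By part 2), the $F_1$-module
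$\hat A_2$ is isomorphic to its pullback under $\varphi$, and then so is $A_2$.
By the choice of multiplicities, $\varphi$ preserves the function
$\chi+\chi\circ s$ for every irreducible character $\chi$ of $F_1$. These
functions separate the $E_1$-conjugacy classes contained in $F_1$. So $\varphi$
preserves each of these classes.

In particular $\varphi$ restricts to a linear operator on $A_1$, and $A_1$ is
the union of the subspaces $\ker(\varphi-h)$, $h\in E_0$. A finite dimensional
space over $\BF_q$ is not a union of fewer than $q$ proper subspaces. So
$\varphi$ acts on $A_1$ as some $h\in E_0$. Since $E_0$ acts faithfully on
$A_1$, the automorphism of $F_0=F_1/A_1$ induced by $\varphi$ is conjugation by
$h$. Therefore the restriction of $\alpha$ to $\Rep(F_0)$ is isomorphic as a
tensor functor to $\id$ or to $s^*$.

Now apply Proposition 2.3 to any nonzero $\BC_\tau[F_0]$-module. We have
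$\tau'=\tau^j$ and $\tau(s(x),s(y))=\tau(x,y)^{-1}$. So \eqref{coc} says that
$\tau^j$ is cohomologous on $F$ to $\tau$ or to $\tau^{-1}$. Restrict to the
subgroup $G\times1\subset F_0\subset F$. By \eqref{tau}, the cocycle $\psi^j$
is cohomologous to $\psi$ or to $\psi^{-1}$. Thus $j\equiv\pm1\pmod t$. \sq

{\bf Corollary 3.2.} There is a semisimple Hopf algebra $H$ such that neither
$H$ nor $\Rep(H)$ has a form over $\BQ(\zeta_n)$, where $n=\exp(H)$.

{\bf Proof.} Vaughan-Lee found, by a computer calculation, a finite group $G$
of exponent 5 whose Schur multiplier has an element of order 25, see \cite{V1}
and the introduction of \cite{V2}. Theorem 3.2 with $t=25$ gives a Hopf algebra
of exponent $n=10q\ell$. We have $\BQ(\zeta_n)\cap\BQ(\zeta_{25})=\BQ(\zeta_5)$,
while $\zeta_{25}+\zeta_{25}^{-1}$ has degree 10 over $\BQ$. So this number
does not lie in $\BQ(\zeta_n)$. \sq

\subsection{Remaining questions} A weaker form of Brauer's theorem is not
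excluded by our examples.

{\bf Problem 1.} Is there a function $f$ such that every semisimple Hopf
algebra of exponent $n$ has a split form over $\BQ(\zeta_{f(n)})$?

By Corollary 3.1, such a function must satisfy $f(n)\ge n^2/16$ for infinitely
many $n$. Our constructions also use at least two primes in an essential way.

{\bf Problem 2.} Does every semisimple Hopf algebra of prime exponent $p$ have
a split form over $\BQ(\zeta_p)$?

\section{The case of exponent 12}
Take $m=p=3$ in Theorem 3.1. The group $\Gamma$ is free on five generators, and
there are ten subsets $J$. Each $\rho_{J,i}$ acts on the 9-dimensional space of
functions on $\BF_3^2$. Two generators act by shifts, and $x_i$ acts as
multiplication by $\zeta_3^{-z_1z_2}$, which has trace 3. A given index $i$
lies in six of the subsets and is missing from four. Hence
$$\dim V_i=9^{10}=3^{20},\qquad\tr\rho_i(x_i)=3^6\cdot9^4=3^{14},$$
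and the number \eqref{I} is
$$I=\frac{(3^{14})^5}{3^{20}\zeta_9}=3^{50}\zeta_9^{-1}.$$
The resulting Hopf algebra has exponent 12 and is defined over $\BQ(\zeta_3)$.
All its representations can be realized over $\BQ(\zeta_9)$, but none of its
forms over $\BQ(\zeta_{12})$ is split.

\end{document}
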